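# The halfspace depth does not determine smooth, compactly supported distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension $d\ge2$ we construct distinct $C^\infty$ probability densities with compact support whose halfspace (Tukey) depths agree at every point. The densities can have different means. Such examples are dense in $L^1$ among all probability densities, and each belongs to an infinite-dimensional family with a common depth. By contrast, the depth does separate distributions whose halfspace probabilities are real-analytic.

## 1. Introduction

The halfspace depth [16] of $x\in\mathbb R^d$ with respect to a finite measure $\mu$ is
$$D_\mu(x)=\inf\{\mu(H): H\text{ a closed halfspace},\ x\in\partial H\}.$$
We identify a density with its measure. The trimmed regions $\{D_\mu\ge\alpha\}$ serve as multivariate quantiles. Dyckerhoff [3] determined how convergence of depths is related to convergence of trimmed regions. For inference, one must also know whether the limiting depth identifies the distribution. This is the *characterization problem*, which Nagy [13] calls "perhaps the most fundamental problem in the theory of data depth".

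**Known positive results.** The depth determines:

- univariate distributions;
- finitely atomic distributions (Struyf and Rousseeuw [15], Koshevoy [8], Laketa and Nagy [10]);
- distributions with smooth depth contours (Kong and Zuo [7]) and, more generally, those for which all Dupin floating bodies exist (Nagy, Schütt and Werner [14]).

Positive answers were also announced for absolutely continuous distributions with compact support [9] and for certain smooth densities [5]. These are not among the established results; see [14, §8], [11], and the recent summary in [4].

**Known negative results.** Nagy [13] found distinct stable laws with the same depth, and gave further examples built from Cauchy laws [12] (see also [11]). These examples have unbounded support and no mean. To my knowledge, it remained open whether the depth determines a distribution under a moment condition, or under compact support, with or without smoothness.

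We answer all these questions negatively.

**Theorem 1.** *Let $d\ge2$, let $q$ be any probability density on $\mathbb R^d$, and let $\varepsilon>0$. There exist*

- *a closed ball $K$,*
- *a probability density $g\in C^\infty(\mathbb R^d)$, positive in the interior of $K$ and zero elsewhere, with $\|g-q\|_1<\varepsilon$, and*
- *an infinite-dimensional linear space $\mathcal V$ of $C^\infty$ functions supported in $K$,*

*such that for every $f\in\mathcal V$ and all sufficiently small $|s|$, the function $g+sf$ is a probability density and*
$$D_{g+sf}(x)=D_g(x)\qquad\text{for all }x\in\mathbb R^d.$$
*Moreover, some $f\in\mathcal V$ satisfies $\int xf(x)\,dx\ne0$.*

Thus the trimmed regions at all levels do not even determine the mean of a smooth, compactly supported distribution. None of the modes of convergence in [3] implies weak convergence, even for uniformly smooth densities on a fixed ball: consider a sequence alternating between $g$ and $g+sf$. The population discrepancy underlying depth-based tests such as those in [4] can vanish identically for such a pair.

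The following short result shows that analytic regularity does suffice.

**Theorem 2.** *Let $\mu,\nu$ be probability measures on $\mathbb R^d$, $d\ge 2$, for which the measure of $\{x:\omega\cdot x\ge t\}$ is real-analytic in $(\omega,t)\in S^{d-1}\times\mathbb R$. If $D_\mu=D_\nu$, then $\mu=\nu$.*

This class contains finite mixtures of nondegenerate Gaussians, and convolutions of compactly supported laws with a nondegenerate Gaussian.

**Method.** We use a hypersurface $\Gamma$ in the space of halfspaces that zigzags infinitely often near the boundary of the unit ball. In Section 3 we construct smooth functions on the ball whose integrals over halfspaces vanish outside a very thin neighbourhood of $\Gamma$. In Sections 4 and 5 we construct a density for which no halfspace in this neighbourhood attains the depth of any point. Small masses on radial segments ("needles") confine the minimizing halfspaces to the vicinity of a one-dimensional set. That set meets $\Gamma$ in few places, and much lighter thin "plates" remove the minimizers there.

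## 2. Preliminaries

Let $\mathbb B$ be the open unit ball. For $\omega\in S^{d-1}$ put $H(\omega,t)=\{x:\omega\cdot x\ge t\}$ and
$$g[\omega,t]=\int_{H(\omega,t)}g,\qquad Rg(\omega,t)=\int_{\partial H(\omega,t)}g=-\partial_t\,g[\omega,t].$$
We use the bracket notation for measures too. A halfspace $H$ is *$g$-minimal at $x$* if $x\in\partial H$ and $\int_Hg=D_g(x)$. If $g\geq 0$ is continuous with compact support, then $D_g$ is continuous and every point has a minimal halfspace.

**Centroid condition** (classical, going back to Dupin; see [14]). For such $g$, if $H=H(\omega,t)$ is $g$-minimal at $x$, then
$$\int_{\partial H}(z-x)\,g(z)\,dz=0.\tag{1}$$
Indeed, for $v\perp\omega$, the derivative at $\tau=0$ of the mass of $\{z:(\omega+\tau v)\cdot(z-x)\ge0\}$ is $\int_{\partial H}v\cdot(z-x)g(z)\,dz$.

**Helgason's range and support theorems** [6, Ch. I, §2]. Let $\varphi\in C^\infty(S^{d-1}\times\mathbb R)$ vanish for $|t|\ge1$ and satisfy $\varphi(-\omega,-t)=\varphi(\omega,t)$. Suppose that, for every $j\ge0$, the function $\int\varphi(\omega,t)t^j\,dt$ is the restriction to the sphere of a homogeneous polynomial of degree $j$. Then $\varphi=Rf$ for a unique $f\in C^\infty(\mathbb R^d)$ supported in $\overline{\mathbb B}$.

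We use the radial function
$$\rho(x)=2^{-(\log_2(1-|x|^2))^2}\quad(x\in\mathbb B),\qquad \rho=0\ \text{ elsewhere}.$$
It is $C^\infty$ on $\mathbb R^d$. The function $S(t)=\rho[\omega,t]$ is independent of $\omega$ and strictly decreasing on $[-1,1]$.

## 3. Functions that are invisible away from a hypersurface

Fix an integer $p\ge1$, put $N=4p+1$, and define
$$G(t)=N\arcsin t+\frac{t}{\sqrt{1-t^2}},\qquad \Gamma=\{(\omega,t):|t|<1,\ \omega_1=\sin G(t)\}.$$
Write $\theta=\theta(\omega)=\arccos\omega_1$.

**Proposition 3.** *For every $\kappa\in(0,\frac12]$ there is an infinite-dimensional space $\mathcal V$ of smooth functions supported in $\overline{\mathbb B}$ such that every $f\in\mathcal V$ has the following properties.*

*(a) $\int f=0$, and $|f|\le C_f\,\rho^2$.*

*(b) If $f[\omega,t]\ne0$, then $|t|<1$ and there is $(\omega^*,t)\in\Gamma$ with $|\omega-\omega^*|\le2\kappa(1-t^2)^p$.*

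*Some $f\in\mathcal V$ has $\int xf(x)\,dx\ne0$.*

Boman [1] proved a rigidity theorem for Radon transforms supported on the tangent hyperplanes of a single convex surface. Here $\Gamma$ has infinitely many sheets. We check the moment conditions one angular harmonic at a time, as in Cormack's work [2].

*Proof.* **Definition.** Let $\chi(\tau)=\exp(-1/(1-\tau^2))$ for $|\tau|<1$, and $\chi=0$ elsewhere. It satisfies the standard bounds $|\chi^{(j)}|\le C^{j+1}j!^2$. For an odd real polynomial $P$, put
$$A(y)=P(y)\int\chi(\tau)\cos(\tau y)\,d\tau .$$
This function is odd and entire. Repeated integration by parts gives
$$|A(y)|\le C\exp\big(|\operatorname{Im}y|-c|y|^{1/2}\big).\tag{2}$$

For $0<w\le\frac12$, the function
$$K_w(u)=w^{-1}\chi\big(w^{-1}\sin(u/2)\big)\,|\cos(u/2)|$$
is smooth, even and $2\pi$-periodic. The substitution $\tau=w^{-1}\sin(u/2)$ shows that its Fourier coefficients of orders $\pm n$ equal
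$$c_n(w)=\frac1\pi\int\chi(\tau)\,T_n(1-2w^2\tau^2)\,d\tau ,\tag{3}$$
where $T_n$ is the Chebyshev polynomial. Thus $c_n$ is a polynomial of degree at most $n$ in $w^2$.

For $|t|<1$ write $t=\sin\phi$ with $|\phi|<\pi/2$, and put
$$w=\kappa\cos^{2p}\phi,\qquad \Theta=\frac\pi2-G(t)=\frac\pi2-N\phi-\tan\phi .$$
Define
$$\begin{aligned}F(\omega,t)&=A(\tan\phi)\big(K_w(\theta-\Theta)+K_w(\theta+\Theta)\big)\\&=2A(\tan\phi)\sum_{n\in\mathbb Z}c_{|n|}(w)\cos(n\Theta)\,T_{|n|}(\omega_1),\end{aligned}\tag{4}$$
and $F=0$ for $|t|\ge1$.

By (2), all derivatives in $(\theta,t)$ tend to zero faster than any power of $1-|t|$. The coefficients of the series, and their $t$-derivatives, therefore decrease rapidly in $n$, uniformly in $t$. Hence $F\in C^\infty(S^{d-1}\times\mathbb R)$. The map $(\omega,t)\mapsto(-\omega,-t)$ sends $(\theta,\Theta)$ to $(\pi-\theta,\pi-\Theta)$, so $F(-\omega,-t)=-F(\omega,t)$.

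**Moments.** For $j\ge0$ we have $\int Ft^j\,dt=2\sum_{n\in\mathbb Z}I_{|n|,j}T_{|n|}(\omega_1)$, where
$$I_{n,j}=\int_{-\pi/2}^{\pi/2}A(\tan\phi)\,c_n(w)\cos(n\Theta)\sin^j\phi\,\cos\phi\,d\phi .$$
If $n+j$ is even, the integrand is odd and $I_{n,j}=0$.

Suppose that $n+j$ is odd and $n\ge1$. Then $I_{n,j}=\operatorname{Re}\big((-i)^n\int_{-\pi/2}^{\pi/2}J\big)$, with
$$J(\phi)=A(\tan\phi)e^{in\tan\phi}\;e^{inN\phi}\,c_n(\kappa\cos^{2p}\phi)\sin^j\phi\,\cos\phi .$$
The function $J$ is holomorphic in the upper half-plane. It is $\pi$-periodic because $nN+j+1$ is even. In the upper half-plane $\operatorname{Im}\tan\phi>0$, so (2) shows that $A(\tan\phi)e^{in\tan\phi}$ is bounded. By (3),
$$|J(\phi)|\le Ce^{-(nN-4pn-j-1)\operatorname{Im}\phi}=Ce^{-(n-j-1)\operatorname{Im}\phi}.$$
The integral of $J$ over a horizontal period is independent of the height. By dominated convergence it equals the integral at height zero. Letting the height tend to infinity gives $I_{n,j}=0$ for $n>j+1$.

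Thus $\int Ft^j\,dt$ involves only those $T_n(\omega_1)$ with $n\le j+1$ and $n\equiv j+1\pmod 2$. It is therefore the restriction of a homogeneous polynomial of degree $j+1$. Integrating by parts, we see that Helgason's theorems apply to $-\partial_tF$. We obtain a smooth $f$ supported in $\overline{\mathbb B}$ with
$$f[\omega,t]=F(\omega,t).$$
In particular $\int f=0$. The map $P\mapsto f$ is linear and injective. Let $\mathcal V$ be its range.

**Property (b).** Write $\omega=\cos\theta\,e_1+\sin\theta\,e'$ with a unit vector $e'\perp e_1$. If $F(\omega,t)\ne0$, then $|\sin((\theta\mp\Theta)/2)|\le w$ for one choice of sign. Take $\omega^*=\cos\Theta\,e_1\pm\sin\Theta\,e'$.

**The mean.** We have $\int(\omega\cdot x)f(x)\,dx=\int F\,dt=4I_{1,0}\,\omega_1$. For $(n,j)=(1,0)$, as $\operatorname{Im}\phi\to\infty$,
$$J(\phi)\longrightarrow-\frac{2\kappa^2}{\pi e\,2^N}\,A(i)\int\tau^2\chi(\tau)\,d\tau .$$
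For $P(y)=y$ this limit is purely imaginary and nonzero. Hence $I_{1,0}\ne0$.

**Decay.** Put $\delta=1-|t|$. On a complex disc of radius $c\delta^2$ about $t$, the functions $\Theta$ and $\tan\phi$ have bounded imaginary parts. On that disc $1/w=O(\delta^{-p})$ and $A(\tan\phi)=O(e^{-c\delta^{-1/4}})$. Cauchy's estimates, the bounds on $\chi^{(j)}$ and Faà di Bruno's formula give, for $j\ge1$,
$$|\partial_t^jF|\le(Cj)^{Cj}\delta^{-Cj}e^{-c\delta^{-1/4}}\le(C'j)^{C'j}.$$
Since $\hat f(\lambda\omega)=\int Rf(\omega,t)e^{-i\lambda t}dt$, it follows that $|\hat f(\zeta)|\le(Cj)^{Cj}(1+|\zeta|)^{-j}$. So all derivatives of $f$ of order $j$ are bounded by $(Cj)^{Cj}$, with a new $C$. Taylor's formula at the boundary gives
$$|f(x)|\le(Cj)^{Cj}(1-|x|)^j .$$
Take $j=\lceil L^2\rceil$, where $L=-\log(1-|x|)$. Near the boundary this gives $|f|\le e^{-L^3/2}\le\rho^2$, which proves (a). ∎

## 4. Construction of the density

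By approximation and dilation, we may assume that $q$ is smooth and supported in $\mathbb B$. Put $q_r(x)=r^{-d}q(x/r)$. We construct an unnormalized $g$ on $\mathbb B$ with $\|g-q_r\|_1\le(2+\int\rho)\varepsilon$, and assume this bound is less than $\frac12$. Normalizing and undoing the dilation then gives Theorem 1, since $\varepsilon$ is arbitrary.

The parameters are chosen in this order:

1. large integers $a\le b$, depending only on $d$, and $p=11b$, which fixes $G$ and $\Gamma$;
2. a small $r>0$;
3. a large integer $\ell$;
4. a rotation $U$, and finally $\kappa$.

We will use that
$$\frac1{G'(t)}=\frac{(1-t^2)^{3/2}}{1+N(1-t^2)}$$
is Lipschitz and at most $\frac12\sqrt{1-t^2}$. In particular, $G^{-1}$ has bounded first and second derivatives. For $0\le t<1$ put
$$t^+=\big(t^2+(4G'(t))^{-2}\big)^{1/2}<1 .$$
Fix a smooth even function $\eta:\mathbb R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$.

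### 4.1 The centre

Let $z_0=e_1/(N+1)$, and set
$$u(x)=r^{1/2-2d}\,\eta(|x-z_0|/r^2),\qquad g_0=q_r+\varepsilon\rho+u .$$
Then $\int u=O(\sqrt r)$.

**Lemma 4.** *For small $r$, no halfspace $(\omega,t)\in\Gamma$ with $|t|\le4r$ is $g_0$-minimal at any point.*

*Proof.* Since $\sin G(t)=(N+1)t+O(t^3)$, the boundary hyperplane passes within $O(r^3)$ of $z_0$. Hence $Ru\ge cr^{-3/2}$, whereas $R(q_r+\varepsilon\rho)=O(1/r)$.

If the halfspace is minimal at $x$, then (1) gives $x=z_0+O(\sqrt r)$. The competitor $H(x/|x|,|x|)$ misses the support of $q_r$ and has mass at most $\varepsilon S(|z_0|)+O(\sqrt r)$. For small $r$ this is less than $\varepsilon S(4r)\le g_0[\omega,t]$, a contradiction. ∎

Fix $r$ so small that Lemma 4 holds, $\int u<\varepsilon$, $u$ is supported in $\frac12\mathbb B$, and
$$\int u\le\tfrac\varepsilon2\big(S(t)-S(t^+)\big)\qquad(0\le t\le\tfrac12).\tag{5}$$
By Lemma 4 and compactness, there is $\gamma\in(0,1)$ such that
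$$g_0[\omega,t]-D_{g_0}(x)\ge\gamma\tag{6}$$
whenever $|x|\le1$, $\omega\cdot x=t$, $|t|\le4r$, and $|\omega-\omega^*|\le\gamma$ for some $(\omega^*,t)\in\Gamma$.

### 4.2 Levels

For $k\ge0$ put
$$Q_k=2^{k+\ell},\qquad m_k=2^{-k^2},\qquad \beta_k=Q_k^{-b},$$
$$Z_k=\{t\ge4r:\ 2^{-k-1}<1-t\le2^{-k}\},\qquad \Gamma_k=\Gamma\cap\{t\in Z_k\},$$
$$\mathcal H_k=\{(\omega,t):\ t\ge\max(2r,\,1-2^{1-k})\}.$$
When working at level $k$, we write $Q,m,\beta$ without the index.

**Convention.** At level $k$, the notation $X\lesssim Y$ means $X\le Q^CY$ for all $k$, provided $\ell$ is large enough. The threshold for $\ell$ may depend on all earlier choices. Thus any constant depending on $a,b,q,\varepsilon,r$ is $\lesssim1$.

The exponent $C$ depends only on $d$ and $a$. In (7)–(10) and (14) it depends only on $d$. We fix $a$ large compared with the exponents in those estimates, and then fix $b$ large compared with all the finitely many exponents that occur. Neither choice depends on $p$, so there is no circularity. For example, $X\lesssim\beta^7$ implies $X\le\frac12\beta^6$.

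For each fixed real $c$,
$$\sum_{j\ge\max(k-5,0)}m_jQ_j^{\,c}\lesssim mQ^c .\tag{7}$$
The exponent here does not depend on $c$, because the ratio of the two sides is at most $C_c2^{10k}$.

For $t>0$ we use the coordinate $\xi=\omega/t$, so that $H(\omega,t)=\{x:x\cdot\xi\ge1\}$, and we write $g[\xi]=g[\omega,t]$. Distances between halfspaces are measured in $\xi$. For $2r\le t\le1$ they are comparable to distances in $(\omega,t)$, up to factors $\lesssim1$.

On $\{|x|\ge1-2^{1-k}\}$ we have $\rho+|\nabla\rho|\lesssim m$. Halfspaces in $\mathcal H_k$ miss the support of $q_r$, and for $k\ge2$ they also miss that of $u$. Hence
$$Rg_0\lesssim m,\qquad\|\nabla_\xi^2\,g_0[\xi]\|\lesssim m\qquad\text{on }\mathcal H_k.\tag{8}$$

Also $G'(t)\lesssim1$ when $1-|t|\ge2^{-k-2}$. So for $t\in Z_k$ we have $t^+-t\gtrsim1$. Each hyperplane at distance $y\in[t,t^+]$ from the origin contains a $(d-1)$-ball of radius $\gtrsim1$ on which $1-|x|^2\ge2^{-k-3}$. On this ball $\rho\gtrsim m$. Therefore
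$$S(t)-S(t^+)\gtrsim m\qquad(t\in Z_k).\tag{9}$$

### 4.3 Needles

Let $U\in SO(d)$; it will be chosen in §4.4. Let $E_k=Q^{-1}\mathbb Z^d\cap\overline{\mathbb B}$. Define a continuous nondecreasing function $\psi_k$ on $\mathbb R$ by $\psi_k(0)=0$ and
$$\psi_k'(y)=\begin{cases}mQ^{-a}\big(1-\{Q^{2a}y\}\big),&1+2^{-k-3}<y<\lceil1/r\rceil,\\0,&\text{otherwise},\end{cases}$$
where $\{\cdot\}$ denotes the fractional part. The break points of $\psi_k$ lie in $Q^{-2a}\mathbb Z$. Between break points, $\psi_k''=-mQ^a$ in the displayed interval and $\psi_k''=0$ outside it.

Let $\lambda_k$ be the sum, over $e\in E_k$, of the images of the measure $\psi_k'(y)\,dy$ under $y\mapsto Ue/y$. Then
$$\lambda_k[\xi]=\sum_{e\in E_k}\psi_k(Ue\cdot\xi),\qquad \lambda_k(\mathbb R^d)\lesssim mQ^{-a}.\tag{10}$$
On $t\ge r$, the function $t\mapsto\lambda_k[\omega,t]$ has Lipschitz constant $\lesssim m$. Let $\tilde\lambda_k$ be the convolution of $\lambda_k$ with the probability density proportional to $\eta(|x|/\beta^8)$. It follows that, for $t\ge2r$,
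$$\big|\tilde\lambda_k[\omega,t]-\lambda_k[\omega,t]\big|\lesssim m\beta^8,\qquad R\tilde\lambda_k(\omega,t)\lesssim m.\tag{11}$$

At level $k$ we will approximate the final halfspace masses by
$$\Phi_k(\xi)=g_0[\xi]+\sum_{j\le2k+\ell}\lambda_j[\xi].$$

A *wall* of level $k$ is the image under $U$ of a hyperplane $\{n\cdot\xi=n_0\}$ whose coefficients are integers of absolute value at most $Q^{4a+1}$. Since $Q_j\le Q^2$ for $j\le2k+\ell$, all break hyperplanes of the terms of $\Phi_k$ are walls.

An *edge* is an entire line that is an intersection of walls. A *vertex* is a point that is an intersection of walls. The number of walls, edges and vertices is $\lesssim1$. A segment is *free* if every wall either contains it or misses its relative interior.

**Lemma 5.** *Let $\xi=\omega/t$ with $t\in Z_k$. Suppose a free segment extends distances $h_1,h_2\le\beta$ on the two sides of $\xi$. Then at one of its endpoints $\Phi_k\le\Phi_k(\xi)-mh_1h_2$.*

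*Proof.* The segment lies in $\mathcal H_k$. Let $v$ be its unit direction. Every term $\psi_j(Ue\cdot\xi')$ of $\Phi_k$ is smooth and concave along its relative interior.

Consider those $e\in E_k$ with $|Ue-(1-2^{-k-3})\omega|\le2^{-k-4}$. Since $|\xi|>1+2^{-k-1}$, they satisfy
$$1+2^{-k-3}<Ue\cdot\xi'<\lceil1/r\rceil$$
for all $\xi'$ on the segment. For large $\ell$ they include a lattice point together with all its nearest neighbours. Hence $\sum(Ue\cdot v)^2\ge Q^{-2}/(2d)$, the sum being over these $e$.

By (8), the second derivative of $\Phi_k$ along the segment is at most
$$mQ^C-mQ^{a-2}/(2d)\le-2m .$$
So the linear interpolant of the endpoint values, evaluated at $\xi$, is at most $\Phi_k(\xi)-mh_1h_2$. ∎

**Lemma 6.** *Let $1/|\xi|\in Z_k$, $x\cdot\xi=1$ and $0\le\tau<\beta^2$. Suppose that*
$$\Phi_k(\xi')\ge\Phi_k(\xi)-\tau m\qquad\text{whenever }x\cdot\xi'=1\text{ and }|\xi'-\xi|\le\beta .$$
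*Then $\xi$ is within distance $\lesssim\beta$ of a vertex, or within $\tau/\beta$ of an edge.*

*Proof.* Rotate coordinates so that $U$ is the identity. Call a wall *near* if it passes within $\beta$ of $\xi$. Choose a maximal family of near walls with linearly independent integer normals, and let $L$ be their intersection. If there are no near walls, put $L=\mathbb R^d$.

The Gram determinant $\Delta$ of these normals is an integer with $1\le\Delta\lesssim1$. Cramer's rule gives $\operatorname{dist}(\xi,L)\lesssim\beta$.

The normal $n$ of any other near wall is a combination of the chosen normals with coefficients in $\Delta^{-1}\mathbb Z$. Hence $n\cdot\xi'-n_0$ is constant on $L$, with value in $\Delta^{-1}\mathbb Z$. This value has size $\lesssim\beta$, so it is zero. Thus every near wall contains $L$.

If $\dim L=0$, we are done.

If $\dim L\ge2$, choose a direction parallel to $L$ and orthogonal to $x$. The segment in this direction extending $\beta$ on both sides of $\xi$ is free. Lemma 5 then contradicts $\tau<\beta^2$.

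Finally, let $\dim L=1$, and assume $h=\operatorname{dist}(\xi,L)>0$. The affine plane spanned by $L$ and $\xi$ contains a line through $\xi$ orthogonal to $x$. Each near wall either contains this plane or meets it exactly in $L$. The line therefore contains a free segment extending $\beta$ on one side of $\xi$ and $\min(h,\beta)$ on the other. Lemma 5 gives $\beta\min(h,\beta)\le\tau$, so $h\le\tau/\beta$. ∎

### 4.4 General position

Let $X_k$ be the set of points of $\Gamma_k$ within $\beta^6$ of an edge of level $k$.

**Lemma 7.** *The rotation $U$ can be chosen so that the following hold at every level $k$.*

*(i) No vertex lies within $\beta^{1/2}$ of $\Gamma_k$.*

*(ii) Every point of $X_k$ has $\sin\theta>\beta$.*

*(iii) There is a set $\mathcal B_k\subset X_k$ of at most $1/\beta$ points such that every point of $X_k$ is within $\beta^6$ of one of them.*

*Proof.* Choose $U$ according to Haar measure. We use two estimates, for $0<h<\frac12$.

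First, for a fixed point $\zeta$,
$$\Pr\big(\operatorname{dist}(U\zeta,\Gamma_k)\le h\big)\lesssim h .$$
Indeed, the points of $\Gamma_k$ whose norm is within $2h$ of $|\zeta|$ have $t$ in a fixed subinterval of $Z_k$ of length at most $4h$. Their angles $\theta=\arccos\sin G(t)$ lie in a fixed interval of length $\lesssim h$. So the event confines the angle $\theta$ of $U\zeta$ to an interval of length $\lesssim h$, and that angle has a bounded density.

Second, for a fixed line $L$ and a fixed $\xi\in\Gamma_k$,
$$\Pr\big(\operatorname{dist}(UL,\xi)\le h\big)\lesssim\sqrt h .$$
Indeed, the points of $L$ whose norm is within $h$ of $|\xi|$ form at most two intervals of length $\lesssim\sqrt h$. So $U^{-1}\xi$ must lie in one of two fixed balls of radius $\lesssim\sqrt h$.

By the first estimate, (i) fails with probability $\lesssim\beta^{1/2}$.

If a point of $\Gamma_k$ has $\sin\theta\le\beta$, then $\omega$ is within $2\beta$ of $\pm e_1$ and $G(t)$ is within $2\beta$ of $\frac\pi2+\pi\mathbb Z$. Such points are covered by $\lesssim1$ balls of radius $\lesssim\beta$. By the second estimate, (ii) fails with probability $\lesssim\beta^{1/2}$.

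For (iii), place points at spacing $\beta^6$ along the unrotated edges, inside $\{|\xi|\le1/r\}$. There are $\lesssim\beta^{-6}$ of them. By the first estimate, the expected number that $U$ brings within $2\beta^6$ of $\Gamma_k$ is $\lesssim1$. Let $\mathcal B_k$ be a maximal $\beta^6$-separated subset of $X_k$. Its size is at most a dimensional constant times that number. By Markov's inequality, (iii) fails with probability $\lesssim\beta$.

For large $b$, the failure probability at level $k$ is at most $1/Q_k$. Since $\sum_k1/Q_k<1$, a suitable $U$ exists. ∎

Fix such a $U$.

### 4.5 Plates

For $B=(\omega,t)\in\Gamma$ with $\omega\ne\pm e_1$, define
$$z_B=t\omega+\frac{e_1-\omega_1\omega}{G'(t)\cos G(t)} .$$
This is the point where the hyperplane touches the envelope of the family $\Gamma$. Since $|e_1-\omega_1\omega|=|\cos G(t)|$,
$$\omega\cdot z_B=t,\qquad|z_B-t\omega|=1/G'(t).\tag{12}$$
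We write $\omega_B,t_B,\xi_B,\theta_B$ for the coordinates of $B$.

If $B\in\mathcal B_k$, and $B'\in\Gamma$ has $t_{B'}>0$ and $h=|\xi_{B'}-\xi_B|\le\beta^2$, then
$$|z_{B'}-z_B|\lesssim h/\beta,\qquad|\omega_{B'}\cdot z_B-t_{B'}|\lesssim h^2/\beta.\tag{13}$$

To prove this, write $G(t_B)=\frac\pi2+2\pi n\pm\theta_B$. We have $\sin\theta_B>\beta$ and $|G(t_{B'})-G(t_B)|\lesssim\beta^2$. So the same relation holds for $B'$, with the same $n$ and the same sign. Both points therefore lie on the graph of
$$T(\omega)=G^{-1}\big(\tfrac\pi2+2\pi n\pm\theta(\omega)\big).$$
Extend $T$ homogeneously of degree one. Its gradients at $\omega_B$ and $\omega_{B'}$ are $z_B$ and $z_{B'}$. Its Hessian is $O(1/\beta)$ within distance $\beta/2$ of $\omega_B$. Taylor's formula and the identity $\omega_B\cdot z_B=t_B$ give (13).

For $B\in\mathcal B_k$ define the plate
$$\sigma_B(z)=m\beta^{5-6d}\;\eta\!\left(\frac{|z-z_B|}{\beta^6}\right)\eta\!\left(\frac{\omega_B\cdot z-t_B}{\beta^{10}}\right).$$
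Each plate has mass $O(m\beta^9)$, so all the plates of level $k$ together have mass $O(m\beta^8)$. Now set
$$g=g_0+\sum_{k\ge0}\Big(\tilde\lambda_k+\sum_{B\in\mathcal B_k}\sigma_B\Big).$$

For each $n$, the $C^n$ norm of the $k$-th summand is at most $2^{-k^2}Q_k^{C_n}$, where $C_n$ is independent of $k$. Hence $g\in C^\infty(\mathbb R^d)$.

The measure $\lambda_k$ is supported in $\{|z|\le1-2^{-k}/9\}$. For $B\in\mathcal B_k$, (12) gives
$$1-|z_B|\ge\tfrac38(1-t_B^2)\ge\tfrac3{16}2^{-k}.$$
So the $k$-th summand is supported in $\{|z|\le1-2^{-k-4}\}$. Thus $g$ is positive exactly on $\mathbb B$, and *halfspaces in $\mathcal H_k$ meet only needles and plates of levels $j\ge k-5$*.

Finally, $\|g-g_0\|_1\to0$ as $\ell\to\infty$. We take $\ell$ so large that $\|g-g_0\|_1<\min(\varepsilon,\gamma/4)$.

## 5. Proof of Theorem 1

Since $p=11b$, we can choose $\kappa\le\gamma/2$ so small that
$$2\kappa(1-t^2)^p/t\le\beta_k^{11}\qquad(t\in Z_k,\ k\ge0).$$
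Let $\mathcal V$ be given by Proposition 3, and let $f\in\mathcal V$. On every halfspace in $\mathcal H_k$, $k\geq 2$, we have $\rho^2\le2^{-2(k-2)^2}$. By Proposition 3(a), for all sufficiently small $|s|$,
$$|sf|\le\tfrac\varepsilon2\rho,\qquad\|sf\|_1<\tfrac\gamma4,\qquad\int_H|sf|\le m_k\beta_k^8\quad(H\in\mathcal H_k,\ k\ge0).$$
Call such $s$ *admissible*. For admissible $s$, the function $\bar g=g+sf$ is positive on $\mathbb B$ and has the same integral as $g$.

**Claim.** *If $s$ is admissible and $H=H(\omega,t)$ is $\bar g$-minimal at some point $x$, then $f[\omega,t]=0$.*

The claim proves the theorem. Indeed, let $s,s'$ be admissible, and let $H$ be $(g+sf)$-minimal at $x$. Then
$$D_{g+s'f}(x)\le\int_H(g+s'f)=\int_H(g+sf)=D_{g+sf}(x).$$
Exchanging $s$ and $s'$ gives equality.

*Proof of the claim.* Suppose $f[\omega,t]\ne0$. Then $|t|<1$, and Proposition 3(b) provides a nearby point $(\omega^*,t)\in\Gamma$. By (1), $|x|<1$.

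If $t<-4r$, then $H$ contains the support of $q_r$ and has mass at least $1$. The total mass is less than $2$, so the opposite halfspace has smaller mass. This contradicts minimality.

If $|t|\le4r$, then (6) and $\|\bar g-g_0\|_1<\gamma/2$ contradict minimality.

So $t\in Z_k$ for some $k$. Put $\xi=\omega/t$ and $\xi^*=\omega^*/t$. Then $\xi^*\in\Gamma_k$ and $|\xi-\xi^*|\le\beta^{11}$.

By (7), (10), (11) and the mass of the plates, every $\xi'\in\mathcal H_k$ satisfies
$$|\bar g[\xi']-g_0[\xi']|\lesssim mQ^{-a},\tag{14}$$
$$|\bar g[\xi']-\Phi_k(\xi')|\lesssim m\beta^8.\tag{15}$$
In (15) we also used that the needles omitted from $\Phi_k$ have total mass at most $\sum_{j>2k+\ell}m_j\le mQ^{-\ell}\le m\beta^8$.

**Step 1: the point $x$ is close to $t\omega$.** We show that
$$|x-t\omega|\le\frac1{4G'(t)}.\tag{16}$$
Otherwise $|x|>t^+$. The competitor $H'=H(x/|x|,|x|)$ lies in $\mathcal H_k$, and
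$$\int_Hg_0-\int_{H'}g_0\ge\tfrac\varepsilon2\big(S(t)-S(t^+)\big)\gtrsim m .$$
The first inequality follows from (5) if $t\le\frac12$. If $t>\frac12$, it holds because $H'$ misses the support of $u$. The second inequality is (9). Since $a$ is large, (14) gives $\int_{H'}\bar g<\int_H\bar g$, a contradiction.

**Step 2: the halfspace is close to a point of $\mathcal B_k$.** By minimality and (15), Lemma 6 applies with $\tau\lesssim\beta^8$. Lemma 7(i) excludes the vertex alternative. So $\xi$ is within distance $\lesssim\beta^7$ of an edge, and therefore $\xi^*\in X_k$. Choose $B\in\mathcal B_k$ with $|\xi^*-\xi_B|\le\beta^6$.

**Step 3: the plate $\sigma_B$ has a large integral over $\partial H$.** By (13) and $|\omega-\omega^*|\le\beta^{11}$,
$$|\omega\cdot z_B-t|\lesssim\beta^{11}.$$
Hence every $z\in\partial H$ with $|z-z_B|\le\frac12\beta^6$ satisfies
$$|\omega_B\cdot z-t_B|\le|\omega\cdot(z-z_B)|+|\omega_B-\omega|\,\beta^6\lesssim\beta^{11}.$$
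Both cutoffs in $\sigma_B$ therefore equal $1$ on a $(d-1)$-ball of radius $\frac14\beta^6$ in $\partial H$. Thus
$$R\sigma_B(\omega,t)\gtrsim m/\beta.\tag{17}$$

**Step 4: the centroid condition fails.** Let $v=G'(t_B)(z_B-t_B\omega_B)$. This is a unit vector by (12). From (12), (16) and the Lipschitz continuity of $1/G'$,
$$v\cdot(z_B-x)\ge\frac3{4G'(t)}-Q^C\beta^6 .$$
We split the integral $\int_{\partial H}v\cdot(z-x)\,\bar g(z)\,dz$ into three parts. Only plates $\sigma_{B'}$ with $B'\in\mathcal B_j$ and $j\ge k-5$ contribute, and for these $\beta_j\lesssim\beta$.

*Plates with $|\xi_{B'}-\xi_B|\le\beta^2$.* By (13), their supports lie within distance $\lesssim\beta$ of $z_B$. On those supports,
$$v\cdot(z-x)\ge\frac1{2G'(t)}\gtrsim1 .$$
All these plates contribute nonnegatively. By (17), $\sigma_B$ alone contributes $\gtrsim m/\beta$.

*The other plates.* Here $|\xi_{B'}-\xi|\ge\frac12\beta^2$. If the support of $\sigma_{B'}$ meets $\partial H$, then evaluating both linear forms at a common point of $\mathbb B$ gives
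$$|t-t_{B'}|\le|\omega-\omega_{B'}|+\beta_j^{10},\qquad 8r\le t+t_{B'}\le|\omega+\omega_{B'}|+\beta_j^{10}.$$
Hence $|\omega-\omega_{B'}|\gtrsim\beta^2$ and $|\omega+\omega_{B'}|\gtrsim1$. The sine of the angle between the two normals, which equals $\frac12|\omega-\omega_{B'}|\,|\omega+\omega_{B'}|$, is therefore $\gtrsim\beta^2$.

It follows that $\partial H$ meets the plate in a set of $(d-1)$-volume $\lesssim\beta_j^{6(d-2)}\beta_j^{10}/\beta^2$. So $R\sigma_{B'}(\omega,t)\lesssim m_j\beta_j^3/\beta^2$. There are at most $1/\beta_j$ plates of level $j$. By (7), their total contribution has absolute value
$$\lesssim\beta^{-2}\sum_{j\ge \max(k-5,0)}m_j\beta_j^2\lesssim m .$$

*The terms $g_0$, $sf$ and $\tilde\lambda_j$.* By (7), (8), (11) and $|sf|\le g_0$, their total contribution has absolute value $\lesssim m$.

Altogether,
$$\int_{\partial H}v\cdot(z-x)\,\bar g(z)\,dz\ge m\big(Q^{b-C}-Q^C\big)>0 .$$
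This contradicts (1). The claim and Theorem 1 are proved. ∎

## 6. Proof of Theorem 2

The common depth $D(x)=\min_\omega\mu[\omega,\omega\cdot x]$ is locally Lipschitz. It tends to zero at infinity, and it is positive somewhere by the centerpoint theorem. Hence the set $E$ where $\nabla D$ exists and is nonzero has positive Lebesgue measure.

Let $x\in E$, and let $H(\omega,t)$ be $\mu$-minimal at $x$. The function $y\mapsto\mu[\omega,\omega\cdot y]$ touches $D$ from above at $x$. Therefore
$$\nabla D(x)=\partial_t\mu[\omega,t]\,\omega .$$
Since $\partial_t\mu\le0$, this forces $\omega=-\nabla D(x)/|\nabla D(x)|$. The same reasoning applies to $\nu$. So the same halfspace is minimal for both measures, and $\mu[\omega,t]=\nu[\omega,t]$.

The first-order condition in $\omega$ gives
$$x=t\omega-\frac{\nabla_\omega\mu[\omega,t]}{\partial_t\mu[\omega,t]},$$
where $\nabla_\omega$ is the spherical gradient. The right-hand side is a smooth map from an open subset of the $d$-dimensional manifold $S^{d-1}\times\mathbb R$ to $\mathbb R^d$. Such a map sends null sets to null sets. Since $E$ has positive measure, so does the set $\{(\omega,t):\mu[\omega,t]=\nu[\omega,t]\}$.

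A real-analytic function on a connected manifold that vanishes on a set of positive measure vanishes identically. Thus $\mu$ and $\nu$ agree on all halfspaces, and $\mu=\nu$ by the Cramér–Wold theorem. ∎
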